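# A Local Fluctuation Theorem for Anosov Lattices without Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallavotti argued heuristically that, in a chain of weakly coupled Anosov maps, the entropy produced in a space–time box obeys the fluctuation theorem up to corrections of the size of the boundary of the box. Is weak coupling needed? We prove the law in every dimension, assuming only that the chaotic hypothesis holds uniformly in the size of the system. The surface-order estimate holds throughout the interior of the range of possible fluctuations, and for windows of bounded width. The system outside the box need not be reversible. An example shows that phase coexistence is covered.

*Keywords and Phrases:* Chaotic hypothesis, Coupled map lattices, Fluctuation theorem, Large deviations, Phase transitions

## §1. Chaotic motions in extended systems.

A macroscopic body kept out of equilibrium is never seen to destroy entropy, although a small part of it may do so for a short time. The fluctuation theorem, [GC], [Ga3], gives the odds of such an event for a reversible Anosov map. But it refers to the whole system, where the odds are exponentially small in the number of degrees of freedom.

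Gallavotti, [Ga1], [Ga2], therefore proposed a local law. Let $V$ be a space–time box, and write the phase space contraction inside $V$ as $p\,\eta_+|V|$, with $\eta_+$ its mean density. The claim is that the stationary distribution of $p$ satisfies

$$\pi_V(p)=e^{|V|\zeta(p)+O(|\partial V|)},\qquad \zeta(p)-\zeta(-p)=p\,\eta_+ \tag{1.1}$$

uniformly in the size of the system, on an interval where $\zeta$ is analytic. His argument concerns weakly coupled chains and is presented as heuristic.

The closest rigorous result is that of Bonetto, Falco and Giuliani, [BFG, Appendix B]. For weakly coupled analytic maps of the 2-torus they obtain, by cluster expansion, a large deviation principle for the local contraction, stated to leading order in $|V|$. Like the general theory of such lattices, [PS], [JP], their method is perturbative.

Maes, [Ma], proved a local symmetry for fields assumed to be Gibbsian in space–time. Large deviation principles for expansive $\mathbb Z^d$-actions with specification are in [EKW]. Fluctuation theorems for a single such map are in [MV] and, with phase transitions, in [CJPS]. None of these identifies the local statistics of a strongly coupled smooth system, or gives (1.1) with its error term.

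This leads to the question: *does (1.1) follow from chaoticity alone?* We must first say what chaoticity means independently of the size.

Let $M$ be a compact connected $m$-dimensional Riemannian manifold, isometrically embedded in $\mathbb R^q$. Let $\Lambda=(\mathbb Z/N\mathbb Z)^d$, $d\ge1$, and let $S$ be a $C^2$ diffeomorphism of $M^\Lambda$. Lattice distances are graph distances, and tangent vectors carry the norm $\|v\|=\max_i|v_i|$. We regard $J_{ij}=\partial S_i/\partial x_j$ as a $q\times q$ matrix vanishing on the normal space at $x_j$.

A *history* of period $n$ is any map $u:\Lambda\times\mathbb Z_n\to M$. Its *defect* at $z=(i,t+1)$ is $\Delta_z(u)=|u_{i,t+1}-S_i(u_t)|$. A *motion* is a history without defects.

*Uniform chaotic hypothesis: The system is called* admissible, *with constants $K,\kappa>0$, if the following hold.*

*(L) Locality. Both $S$ and $S^{-1}$ satisfy $|J_{ij}|\le Ke^{-\kappa|i-j|}$ and $|\partial_kJ_{ij}|\le Ke^{-\kappa(|i-j|+|i-k|)}$.*

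*(H) Hyperbolicity. $S$ is Anosov, and its stable and unstable projections satisfy $\|DS^tP^s\|,\ \|DS^{-t}P^u\|\le Ke^{-\kappa t}$ for $t\ge0$.*

*(G) Gluing. For all large $n$ and every history $u$ of period $n$, there is a motion $x$ with*
$$|x_z-u_z|\le K\max_{z'}e^{-\kappa|z-z'|}\Delta_{z'}(u)\qquad\text{for all }z.$$

No parameter is assumed small. Condition (G) is a quantitative form of space–time specification, [Ru1]. It implies topological mixing, as one sees by applying it to a history that follows two given orbits during two long time intervals. Conversely, at fixed $N$ every mixing $C^2$ Anosov map is admissible with some constants (Appendix A4(B), with the whole system viewed as one site). So the only addition to the chaotic hypothesis of [GC] is that the constants do not depend on $N$. Examples are given in §3.

We write $\mu$ for the SRB distribution of $S$, which describes the time averages of volume-almost every initial point.

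## §2. Reversible lattices. Local fluctuation theorem.

By (L) and Schur's test, the singular values of $DS^{\pm1}$ are bounded below independently of $N$. Fix a lower bound $c\in(0,1]$.

*Definition: For $A\subset\Lambda$ let $s_1,\dots,s_{m|A|}$ be the singular values of the Jacobian block $J_{AA}(x)$, acting between tangent spaces. The* entropy production *in $A$, and in a space–time region $V$ with time slices $V_t$, are*

$$\eta_A(x)=-\sum_k\log\max(s_k,c),\qquad W_V(x)=\sum_t\eta_{V_t}(S^tx). \tag{2.1}$$

For $A=\Lambda$ this is the phase space contraction $-\log|\det DS|$. At weak coupling and for small $c$ the cutoff never acts, so $\eta_A=-\log|\det J_{AA}|$ is exactly the observable of [Ga1]. The cutoff is there because at strong coupling a block of an invertible matrix can be singular.

We call $S$ *reversible* if $IS=S^{-1}I$, where $I$ acts on each site by an isometric involution of $M$. The boundary $\partial V$ is the set of points of $V$ with a neighbor outside $V$. Constants $C$ and symbols $O(\cdot)$ depend only on $M,d,K,\kappa,c$ unless stated otherwise.

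**Theorem 1** (local fluctuation theorem). *Let $S$ be admissible and reversible. Let $V=V_0\times[0,T)$, with any $V_0\subset\Lambda$ and $T\ge1$. Then for all real $a\le b$ and $\beta$,*

$$\mu(a\le W_V\le b)\le e^{\,b+C|\partial V|}\;\mu\big(a-C|\partial V|\le -W_V\le b+C|\partial V|\big), \tag{2.2}$$

$$\big|\log\mu(e^{\beta W_V})-\log\mu(e^{-(1+\beta)W_V})\big|\le C(1+|\beta|)\,|\partial V|. \tag{2.3}$$

*Remarks:*

1) Applying (2.2) to $[-b,-a]$ gives the matching opposite inequality.

2) No limit is taken, and translation invariance is not assumed.

3) For $V_0=\Lambda$ one has $|\partial V|\le2|\Lambda|$. This gives the fluctuation relation of [GC], with an error bounded in time and linear in the number of sites.

The proof is in Appendices A1 and A2. It uses no Markov partition. We take two independent periodic motions, exchange their parts inside $V$, and repair the seams. This changes the product of their statistical weights only by a factor $e^{O(|\partial V|)}$.

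Several ingredients have precedents. Periodic orbits were used for the fluctuation theorem in [Ru2] and [MV]. Writing their weight as a space–time determinant is Hill's formula, see [BT], [LC]. Exchanging parts of two copies is a familiar device for Markov fields, see [vB].

## §3. Large deviations in large systems.

A rate function requires some homogeneity. A *homogeneous family* is a sequence of systems $S_N$, defined for all large $N$ and admissible with common constants, with two properties: $S_N$ commutes with translations, and $S_N$ is the restriction of $S_{kN}$ to $N$-periodic configurations.

Let $V_0$ be a box of $\mathbb Z^d$, placed in the lattices of two systems $S,\tilde S$. We say that they *agree on $V_0$* if, whenever $x$ and $\tilde x$ coincide on $V_0$,

$$|S_i(x)-\tilde S_i(\tilde x)|+\sum_{j\in V_0}|J_{ij}(x)-\tilde J_{ij}(\tilde x)|\le Ke^{-\kappa\,{\rm dist}(i,\partial V_0)},\qquad i\in V_0. \tag{3.1}$$

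Here and in Theorem 2, boundaries of boxes are taken in $\mathbb Z^d$ or $\mathbb Z^{d+1}$. After a fixed change of constants, (L) has two consequences. Agreement passes to smaller boxes. And $S_N$, $S_{N'}$ agree on every box that fits in both lattices, as one sees by comparing each with $S_{NN'}$.

**Theorem 2** (large deviations to surface order). *To each homogeneous family corresponds a convex function $\lambda:\mathbb R\to\mathbb R$ with the following properties. Set*
$$\zeta(a)=\inf_\beta\,(\lambda(\beta)-\beta a),\qquad a_\pm=\lim_{\beta\to\pm\infty}\lambda(\beta)/\beta .$$
*Let $S$ be any admissible system that agrees with the family on a box $V_0$, and let $V=V_0\times[0,T)$.*

*(a) The maximum and minimum of $W_V$ are $a_\pm|V|+O(|\partial V|)$, and for all $\beta$*
$$\big|\log\mu(e^{\beta W_V})-|V|\lambda(\beta)\big|\le C(1+|\beta|)\,|\partial V|. \tag{3.2}$$

*(b) For each compact interval $\mathcal I\subset(a_-,a_+)$ there is a constant $C_{\mathcal I}$, independent of $S$, $N$ and $V$, such that*
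$$\Big|\log\mu\big(\,|W_V-a|V||\le r\,\big)-|V|\zeta(a)\Big|\le C_{\mathcal I}\,(|\partial V|+r) \tag{3.3}$$
*whenever $a\in\mathcal I$, $r\ge C_{\mathcal I}$, and all sides of $V$ are at least $C_{\mathcal I}$.*

*(c) If the family is reversible, then $a_+=-a_-=:a^*$ and*
$$\zeta(a)-\zeta(-a)=a,\qquad |a|<a^*. \tag{3.4}$$

*Remarks:*

1) Let $\eta_+$ be a limit of $\mu(W_V)/|V|$ as all sides of $V$ grow. Jensen's inequality gives $\lambda(\beta)\ge\beta\eta_+$, hence $\zeta(\eta_+)=0$ and $\eta_+\le a_+$. In the reversible case with $\eta_+>0$, the substitution $a=p\eta_+$ turns (3.3) and (3.4) into (1.1) for $|p|<p^*=a^*/\eta_+$, and $p^*\ge1$. By (a), no larger open interval is possible.

2) The window in (3.3) may have bounded width, so $p$ is resolved to order $1/|V|$.

3) The system $S$ itself need not be reversible or homogeneous. A reversible region coupled to irreversible admissible surroundings obeys the same law, with the same $\zeta$.

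4) Taking $V_0=\Lambda$ and $T\to\infty$ shows that the rate function of the whole system $S_N$, per site, is $\zeta(a)+O(1/N)$. This is the relation between global and local fluctuations anticipated in [Ga1].

The proof is in Appendix A3. Of the three hypotheses, (G) is the least easy to check directly. The next result, proved in Appendix A4, shows that it cannot be lost while (L) and (H) persist.

**Theorem 3** (admissible systems). *The following systems are admissible, with constants independent of $N$ when the data are:*

*(a) uncoupled copies of a mixing $C^2$ Anosov map;*

*(b) automorphisms of $(\mathbb T^m)^\Lambda$ satisfying (L) and (H);*

*(c) the endpoint $S^1$ of a $C^1$ path $S^s$, $0\le s\le1$, such that $S^0$ is admissible, $|\partial_sS^s_i|\le K$, and (L), (H) hold uniformly in $s$.*

*In particular Theorems 1 and 2 apply to the weakly coupled reversible chains of [Ga1], and to their analogues in every dimension.*

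An example of (b) is the chain $(x_i,y_i)\mapsto(y_i,\;ky_i-y_{i-1}-y_{i+1}-x_i)$ with integer $k\ge5$, a coupled cat map of the kind studied in [GO]. It satisfies (H) because its Fourier symbol is analytic and hyperbolic. Neither it nor its deformations are homotopic to an uncoupled map.

For a single Anosov map, $\zeta$ is analytic in the interior of its domain. No such statement can be added to Theorem 2.

**Theorem 4** (phase coexistence). *For $d=2$ there is a reversible homogeneous family of $C^\infty$ maps for which $\lambda$ is not differentiable at $0$. Its function $\zeta$ vanishes on an interval of positive length and is not analytic on $(-a^*,a^*)$.*

The construction is in Appendix A5. It adapts to smooth invertible maps the idea of [GM] and [BK] of imitating Toom's automaton.

We leave two points aside. We do not discuss analyticity of $\zeta$ at weak coupling, for which see [BFG]. And we do not know whether (G) follows from (L) and (H) alone.

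## Appendix A1. Exchanging a region between two motions.

Let $\Omega=\Lambda\times\mathbb Z_n$. The period $n$ is large and will tend to infinity with everything else fixed. The constants $C,\gamma>0$ may change from line to line. For $U\subset\Omega$ we often use

$$\sum_ze^{-\gamma\,{\rm dist}(z,U)}\le C|U|,\qquad \sum_{z\in U,\,z'\notin U}e^{-\gamma|z-z'|}\le C|\partial U|. \tag{A1.1}$$

The second bound holds because a shortest path from $z$ to $z'$ meets $\partial U$.

*(A) The linearized equations.*

Join two configurations $x,y$ by a minimizing geodesic in each coordinate. The $j$-th velocity differs from $y_j-x_j$ by $O(|y_j-x_j|^2)$. Integrating (L) along this path gives

$$|S_i(x)-S_i(y)|+\sum_j|J_{ij}(x)-J_{ij}(y)|\le C\sum_ke^{-\kappa|i-k|}|x_k-y_k|, \tag{A1.2}$$

$$\Big|S_i(y)-S_i(x)-\sum_jJ_{ij}(x)(y_j-x_j)\Big|\le C\sum_ke^{-\kappa|i-k|}|x_k-y_k|^2. \tag{A1.3}$$

For a motion $x$ define an operator on $(\mathbb R^q)^\Omega$ by
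$$(\mathcal L(x)v)_{t+1}=v_{t+1}-J(x_t)v_t .$$

*Lemma 1: One has $\|\mathcal L(x)^{-1}\|\le C$ in the maximum norm. For some $\gamma_0>0$ the same holds in each of the norms $\|f\|_z=\max_{z'}e^{-\gamma_0|z-z'|}|f_{z'}|$. If $u$ is a history and $v=u-x$, then*
$$\|v\|_z\le C_0\big(\|\Delta(u)\|_z+\|\,|v|^2\|_z\big). \tag{A1.4}$$

*Proof.* On normal vectors $\mathcal L$ is the identity. For tangent $f$, the equation $\mathcal Lv=f$ is solved by
$$v_t=\sum_{k\ge0}DS^kP^sf_{t-k}-\sum_{k\ge1}DS^{-k}P^uf_{t+k},$$
and (H) gives the first bound. By (L), conjugating $\mathcal L$ with the weight $e^{-\gamma_0|z-\cdot|}$ changes it by $O(\gamma_0)$ in norm. This gives the second bound for small $\gamma_0$. Finally, (A1.3) bounds $\|\mathcal Lv\|_z$ by a constant times the bracket in (A1.4). ∎

Put $\delta_0=1/(2C_0)$. If two motions $x,y$ are $\delta_0$-close on the ball of radius $R$ around $z$, their difference satisfies $\|\,|v|^2\|_z\le\delta_0\|v\|_z+Ce^{-\gamma_0R}$. Hence

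$$|x_z-y_z|\le Ce^{-\gamma_0R}. \tag{A1.5}$$

In particular, two motions that are $\delta_0$-close everywhere coincide.

*(B) The weights.*

Give a motion the weight

$$w(x)=|\det(1-DS^n(x_0))|^{-1}=|\det\mathcal L(x)|^{-1}. \tag{A1.6}$$

The equality is the usual formula for a block cyclic determinant. Let $\mu_n$ be the probability on motions proportional to $w$.

We use Bowen's theorem, [Bo], [KH, Ch. 20]. For a mixing $C^2$ Anosov map, the probabilities on ${\rm Fix}(S^n)$ proportional to $|\det DS^n|_{E^u}|^{-1}$ converge weakly to $\mu$, and $\mu$ has full support. At fixed $N$, the ratio of this weight to $w$ tends to $1$ uniformly. Thus $\mu_n\to\mu$.

If two block matrices $X,X'$ have inverses bounded by $C$ in the maximum norm, then

$$\Big|\log\frac{|\det X'|}{|\det X|}\Big|\le C\sum_{z,z'}|X'_{zz'}-X_{zz'}|. \tag{A1.7}$$

Indeed, write $X'X^{-1}=1+Y$. By Hadamard's inequality, $|\det(1+Y)|$ is at most the exponential of the sum of the $\ell^1$ norms of the rows of $Y$. Each row of $Y=(X'-X)X^{-1}$ has $\ell^1$ norm at most $C$ times that of the same row of $X'-X$. Exchanging $X$ and $X'$ gives the other direction.

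*Lemma 2: Let $U\subset\Omega$. Let $\mathcal F$ be a set of motions, any two of which satisfy $|x_z-y_z|\le Ce^{-\gamma\,{\rm dist}(z,U)}$ for all $z$. Then $|\mathcal F|\le e^{C'|U|}$, and $w(x)/w(y)\le e^{C'|U|}$ on $\mathcal F$.*

*Proof.* For a suitable constant $R$, the motions of $\mathcal F$ are $\delta_0$-close outside the $R$-neighborhood of $U$. Partition $M$ into finitely many cells of diameter at most $\delta_0$. By (A1.5), an element of $\mathcal F$ is determined by the cells it visits at the $O(|U|)$ points of that neighborhood. The bound on the weights follows from (A1.7), (A1.2) and (A1.1). ∎

*(C) The entropy production.*

Mirsky's inequality, [Mi], states that ordered singular values satisfy $\sum_k|s_k(X)-s_k(Y)|\le\|X-Y\|_1$. Here $\|\cdot\|_1$ is the trace norm, which is at most $q$ times the sum of the norms of the blocks. So $\eta_A$ is a $c^{-1}$-Lipschitz function of $J_{AA}$ in trace norm.

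For a partition $V=V^1\cup\dots\cup V^k$, delete the blocks that join different parts. Each of them involves one of the first $k-1$ parts, so

$$\Big|W_V-\sum_{j\le k}W_{V^j}\Big|\le C\sum_{j<k}|\partial V^j|. \tag{A1.8}$$

Also $|W_V|\le C|V|$, and by (A1.2)

$$|W_V(x)-W_V(y)|\le C\sum_{z\in V}\sum_{z'}e^{-\kappa|z-z'|}|x_{z'}-y_{z'}|. \tag{A1.9}$$

*(D) The exchange.*

Let $S,\tilde S$ be admissible. Suppose either that $\tilde S=S$ and $V\subset\Omega$ is arbitrary, or that $V=V_0\times[0,T)$ is a box and the systems agree on $V_0$. Put $\rho(z)={\rm dist}(z,\partial V)$. Weights and entropy productions are always computed with the map to which the motion belongs.

*Lemma 3: There is a map $(x,y)\mapsto(x',y')$ on pairs consisting of an $S$-motion and an $\tilde S$-motion, with these properties.*

*(i) Up to $Ce^{-\gamma\rho(z)}$, the pair $(x'_z,y'_z)$ equals $(y_z,x_z)$ on $V$. Off $V$, to the same accuracy, $x'$ equals $x$ and $y'$ equals $y$.*

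*(ii) Up to $O(|\partial V|)$, $W_V(x')=W_V(y)$ and $W_V(y')=W_V(x)$. Any sum of $W_U$ over disjoint sets $U$ outside $V$ changes by $O(|\partial V|)$ from $x$ to $x'$, and from $y$ to $y'$.*

*(iii) The map is at most $e^{C|\partial V|}$-to-one.*

*(iv) $w(x')w(y')=w(x)w(y)\,e^{O(|\partial V|)}$.*

*Proof.* Let $u$ equal $y$ on $V$ and $x$ off $V$. By (A1.2) and (3.1), its defect for $S$ is at most $Ce^{-\gamma\rho(z)}$. Let $x'$ be a motion given by (G), and define $y'$ symmetrically. This proves (i).

Property (ii) follows from (i), (A1.9), (3.1) and (A1.1).

By (i), the first components of the preimages of a given pair satisfy the hypothesis of Lemma 2 with $U=\partial V$. So do the second components. This gives (iii).

For (iv), let $\Pi$ be the permutation of $\Omega\sqcup\tilde\Omega$ that exchanges the two copies of $V$. Put
$$X=\mathcal L(x)\oplus\tilde{\mathcal L}(y),\qquad X'=\Pi\,\big(\mathcal L(x')\oplus\tilde{\mathcal L}(y')\big)\,\Pi .$$
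Both have bounded inverses by Lemma 1. Consider the row with label $z$.

Its entries in columns on the other side of the boundary of $V$ have total size at most $Ce^{-\gamma\rho(z)}$, in both matrices, by (L).

The remaining entries occupy the same positions in $X$ and $X'$. By (i), they are computed on motions that differ by at most $Ce^{-\gamma\rho}$ on the side containing $z$. By (A1.2) and (3.1), their differences also add up to at most $Ce^{-\gamma\rho(z)}$.

Summing over rows gives $\sum|X_{zz'}-X'_{zz'}|\le C|\partial V|$, and (A1.7) applies. ∎

Two consequences will be used repeatedly. If $F,F'\ge0$ and $F(x,y)\le F'(x',y')$ for all pairs, then (iii) and (iv) give

$$(\mu_n\otimes\tilde\mu_n)(F)\le e^{C|\partial V|}\,(\mu_n\otimes\tilde\mu_n)(F'). \tag{A1.10}$$

If $V\subset V'$, then (ii) and (A1.8) give

$$W_{V'}(x')=W_{V'}(x)-W_V(x)+W_V(y)+O(|\partial V|), \tag{A1.11}$$

and symmetrically for $y'$.

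## Appendix A2. Proof of the local fluctuation theorem.

*(A) Time reversal.*

We first show that

$$\eta_A(ISx)=-\eta_A(x)+O(|\partial A|). \tag{A2.1}$$

Work on tangent spaces, with $J=DS(x)$, $X=J_{AA}$ and $Y=(J^{-1})_{AA}$. By reversibility, $J_{AA}(ISx)$ has the same singular values as $Y$. Obtain $\hat X,\hat Y$ from $X,Y$ by raising to $c$ every singular value below $c$. Then
$$\eta_A(x)+\eta_A(ISx)=-\log|\det\hat Y\hat X| .$$

The matrix $J_{AA}\oplus J_{A^cA^c}$ is within $C|\partial A|$ of $J$ in trace norm, and $J$ has no singular value below $c$. Mirsky's inequality therefore gives $\|X-\hat X\|_1\le C|\partial A|$. The same holds for $Y$.

Since $YX=1-(J^{-1})_{AA^c}J_{A^cA}$, it follows that $\|\hat Y\hat X-1\|_1\le C|\partial A|$. The singular values of $\hat Y\hat X$ are at least $c^2$, so one more use of Mirsky's inequality proves (A2.1).

Define an involution on motions by $(\theta x)_t=Ix_{T-t}$. Write $W=W_V$ and $\Sigma=W_\Omega=-\log|\det DS^n|$. From (A2.1) and the identity $|\det(1-D^{-1})|=|\det(1-D)|/|\det D|$ we get

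$$W(\theta x)=-W(x)+O(|\partial V|),\qquad \Sigma(\theta x)=-\Sigma(x),\qquad w(\theta x)=w(x)e^{-\Sigma(x)}. \tag{A2.2}$$

*(B) Exchange with a reversed motion.*

Given motions $x,y$, apply Lemma 3 to $(x,\theta y)$ and call the result $(x',y'')$. Put $y'=\theta y''$. By Lemma 3(ii), (A1.11) and (A2.2), up to $O(|\partial V|)$,

$$W(x')=-W(y),\qquad W(y')=-W(x),\qquad \Sigma(y'')=-\Sigma(y)+W(y)+W(x).$$

By Lemma 3(iv) and (A2.2),

$$w(x')w(y')=w(x)w(y)\,e^{-\Sigma(y)-\Sigma(y'')+O(|\partial V|)}=w(x)w(y)\,e^{-W(x)-W(y)+O(|\partial V|)} .$$

The entropy produced outside $V$ has cancelled.

Let $f,f'\ge0$ satisfy $f(s)\le f'(s')$ whenever $|s-s'|\le C|\partial V|$. Multiply the last relation by $f(W(x))f(W(y))$ and sum over $x,y$, using the multiplicity bound (iii). Both sides of the resulting inequality are squares, so

$$\mu_n\big(f(W)e^{-W}\big)\le e^{C|\partial V|}\,\mu_n\big(f'(-W)\big).$$

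Take for $f$ the indicator of $(a-1,b+1)$, and for $f'$ the indicator of the closed enlarged interval. Letting $n\to\infty$ gives (2.2). The choice $f(s)=e^{(1+\beta)s}$ gives one half of (2.3), and replacing $\beta$ by $-1-\beta$ gives the other. ∎

## Appendix A3. Proof of the large deviation estimate.

*(A) The generating function.*

Put $\varepsilon_V=(1+|\beta|)|\partial V|$. Apply (A1.10) to $F=e^{\beta W_V(x)}$, with $F'$ a multiple of $e^{\beta W_V(y')}$, and then exchange the two systems. This shows that $\log\mu(e^{\beta W_V})$ is the same, up to $O(\varepsilon_V)$, for all admissible systems that agree with the family on $V_0$. Let $\phi(V)$ be its value for one of them.

Let a box $U$ be tiled by translates $V^1,\dots,V^k$ of $V$, and work with $S_N$ for $N$ large. Put $G=\sum_{i<j}W_{V^i}$ and exchange the region $V^j$. Apply (A1.10) first to $e^{\beta(G(x)+W_{V^j}(x))}$ and then to $e^{\beta(G(x)+W_{V^j}(y))}$. By Lemma 3(ii) we obtain
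$$\log\mu\big(e^{\beta(G+W_{V^j})}\big)=\log\mu(e^{\beta G})+\phi(V)+O(\varepsilon_V).$$

Summing over $j$ and using (A1.8),
$$\Big|\frac{\phi(U)}{|U|}-\frac{\phi(V)}{|V|}\Big|\le C\,\frac{\varepsilon_V}{|V|}.$$

Any two boxes tile a common larger box. Hence $\phi(V)/|V|$ has a limit $\lambda(\beta)$ as all sides grow, and (3.2) holds. The function $\lambda$ is convex, and $|\lambda(\beta)|\le C|\beta|$.

Divide (3.2) by $\beta$ and let $\beta\to\pm\infty$. Since $\mu$ has full support, this gives the statement on the extrema of $W_V$, and (a) is proved.

For a reversible family, (2.3) gives $\lambda(\beta)=\lambda(-1-\beta)$, which implies (c).

*(B) The upper bound.*

From now on constants may depend on $\mathcal I$ and on the family. Write $W=W_V$. Choose $B>0$ such that $\lambda(\pm B)\mp Ba\ge1$ for all $a\in\mathcal I$. Since $\lambda(0)=0$, the infimum defining $\zeta(a)$ is attained at some $|\beta|\le B$. For this $\beta$,
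$$\mu(|W-a|V||\le r)\le e^{-\beta a|V|+Br}\mu(e^{\beta W})\le e^{|V|\zeta(a)+C|\partial V|+Br}.$$

*(C) The lower bound for a window of surface size.*

Let $\nu_\beta$ be the probability proportional to $e^{\beta W}\mu$. The usual argument needs $W$ to concentrate under $\nu_\beta$, and this can fail at a phase transition. Instead we make $a|V|$ a median, and interpolate between a motion below it and a motion above it.

If the sides of $V$ are large, (3.2) gives
$$\nu_B(W<a|V|)\le e^{-|V|+C|\partial V|}<\tfrac12,$$
and likewise $\nu_{-B}(W\ge a|V|)<\frac12$. By continuity in $\beta$, there is $|\beta|\le B$ with $\nu_\beta(W<a|V|)=\frac12$.

Let $\nu$ be the probability proportional to $e^{\beta W}\mu_n$. For large $n$, each of the open events $\{W<a|V|\}$ and $\{W>a|V|-1\}$ has $\nu$-probability at least $\frac13$.

Take $x$ in the first event and $y$ in the second. Put $V^k=V_0\times[0,k)$, so that $|\partial V^k|\le2|\partial V|$. As $k$ runs from $0$ to $T$, the number
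$$W(x)-W_{V^k}(x)+W_{V^k}(y)$$
moves from $W(x)$ to $W(y)$, in steps of size at most $C|V_0|\le C|\partial V|$. By (A1.11), for some $k\in[1,T]$ the exchange on $V^k$ yields
$$|W(x')-a|V||\le C_1|\partial V|,\qquad W(x')+W(y')=W(x)+W(y)+O(|\partial V|).$$

Let $\mathcal E=\{|W-a|V||\le C_1|\partial V|\}$. For each $k$, apply (A1.10) to $e^{\beta(W(x)+W(y))}$ restricted to the pairs that select this $k$. Summing over $k$ gives $\frac19\le Te^{C|\partial V|}\nu(\mathcal E)$.

Since $T\le|\partial V|$, we obtain for large $n$

$$\mu_n(\mathcal E)\ge e^{-\beta a|V|-C|\partial V|}\mu_n(e^{\beta W})\ge e^{|V|(\lambda(\beta)-\beta a)-C|\partial V|}\ge e^{|V|\zeta(a)-C|\partial V|}. \tag{A3.1}$$

*(D) Narrowing the window.*

We move each $x\in\mathcal E$ into a window of bounded width by changing it on $O(|\partial V|)$ cubes of fixed size. Suppose $W(x)\le a|V|$; the other case is symmetric.

Fix $\epsilon>0$ with $\mathcal I+[-4\epsilon,4\epsilon]\subset(a_-,a_+)$. Let $\ell$ be a large constant; the constants $C$ below do not depend on it. By part (a) and full support, for large $n$ each cube $Q\subset V$ of side $\ell$ has a motion $y^Q$ with
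$$W_Q(y^Q)\ge(a+3\epsilon)|Q| .$$

Fill $V$ with a grid of such cubes. Divide them, independently of $x$, into groups of $k=\lceil C_1|\partial V|\rceil$ cubes. The part of $V$ left over has volume at most $C\ell^{d+1}|\partial V|$. By (A1.8), the sum over the cubes in all groups satisfies
$$\sum_QW_Q(x)\le a|V|+C|V|/\ell+C\ell^{d+1}|\partial V|\le(a+\epsilon)\sum_Q|Q|,$$
provided $\ell$ is large and the sides of $V$ are then taken large. So some group $Q_1,\dots,Q_k$ has $\sum_jW_{Q_j}(x)\le(a+\epsilon)k\ell^{d+1}$.

Put $x^0=x$. Let $x^j$ be the first component of the exchange of $(x^{j-1},y^{Q_j})$ on $Q_j$. By Lemma 3(i),

$$|x^j_z-x_z|\le C\sum_{z'\in Q_1\cup\dots\cup Q_j}e^{-\gamma|z-z'|}. \tag{A3.2}$$

The earlier cubes lie outside $Q_j$, so (A1.9) and (A1.1) give $W_{Q_j}(x^{j-1})=W_{Q_j}(x)+O(\ell^d)$. By (A1.11),
$$W(x^j)-W(x^{j-1})=W_{Q_j}(y^{Q_j})-W_{Q_j}(x)+O(\ell^d).$$

Each increment has size at most $r_0=C\ell^{d+1}$. Their sum is at least $k(2\epsilon\ell^{d+1}-C\ell^d)\ge k$ for large $\ell$. Therefore some $x^j$, which we call $x^*$, satisfies $|W(x^*)-a|V||\le r_0$.

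Fix $x^*$ and the group used, and let $U$ be the union of its cubes. By (A3.2), Lemma 2 applies to $x^*$ together with all the motions sent to it through this group. There are at most $|V|\le|\partial V|^2$ groups, so
$$\mu_n(\mathcal E)\le|\partial V|^2e^{Ck\ell^{d+1}}\,\mu_n(|W-a|V||\le r_0).$$

The last event is closed and $k=O(|\partial V|)$. Combining with (A3.1) and letting $n\to\infty$ proves the lower bound in (3.3). ∎

## Appendix A4. Systems with the gluing property.

*(A) A qualitative form of (G).*

Consider the following property, with $R,\epsilon$ independent of $N$.

(G′) For each $\delta>0$ there are $R,\epsilon>0$ such that, for large $n$, every history $u$ admits a motion $x$ with $|x_z-u_z|\le\delta$ at each $z$ for which $\Delta(u)\le\epsilon$ on the ball of radius $R$ around $z$.

Clearly (G) implies (G′). The converse holds under (L) and (H). Take $\delta=\delta_0$ and $v=u-x$. Wherever $|v_z|>\delta_0$ there is a defect larger than $\epsilon$ within distance $R$. Hence at every point
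$$|v_z|^2\le\delta_0|v_z|+\epsilon^{-1}({\rm diam}\,M)^2\max_{|z'-z|\le R}\Delta_{z'}(u).$$
Inserting this in (A1.4) and absorbing the first term gives (G).

*(B) Uncoupled and linear systems.*

For an uncoupled system (L) and (H) are clear, and it suffices to prove (G′) for one site. By the closing lemma, [KH, §6.4], for small $\epsilon$ every periodic $\epsilon$-pseudo-orbit is $\delta$-close to an orbit of the same period. By mixing, there is $R_1$ such that any two points are joined by $\epsilon$-pseudo-orbits of every length at least $R_1$.

Given $u$, mark all time steps within $R_1$ of a defect larger than $\epsilon$. Replace $u$ on each marked interval by an $\epsilon$-pseudo-orbit with the same endpoints. If all steps are marked, use any closed $\epsilon$-pseudo-orbit. The closing lemma now gives (G′) with $R=R_1+1$.

For a toral automorphism use flat coordinates. Let $f_{i,t+1}\in\mathbb R^m$ be a shortest representative of $u_{i,t+1}-S_i(u_t)$. Then $x=u-\mathcal L^{-1}f$ is a motion, and Lemma 1 gives (G).

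*(C) Deformations.*

Continuation in the maximum norm, with exponentially localized response, is a known technique for networks, see [BM]. What matters here is that the length of a continuation step does not depend on the constants in (G).

By structural stability every $S^s$ is conjugate to $S^0$, so its periodic points are dense. They are nondegenerate, and hence continue uniquely over the whole interval $[0,1]$. Differentiating the equations of motion gives $\mathcal L\,\partial_sx=\partial_sS^s$, so $|\partial_sx_z|\le C$ by Lemma 1.

Let $|s-s'|\le\delta_0/(3C)$. Let $\Phi$ send each periodic point of $S^{s'}$ to its continuation at $s$. Then $\Phi S^{s'}=S^s\Phi$, and $\Phi$ moves each coordinate by at most $\delta_0/3$.

We claim that for each $\delta$ there are $R,\epsilon$, independent of $N$ and $i$, such that

$$\max_{|j-i|\le R}|x_j-y_j|\le\epsilon\quad\Longrightarrow\quad|\Phi^{\pm1}(x)_i-\Phi^{\pm1}(y)_i|\le\delta. \tag{A4.1}$$

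Choose $R'$ so that the right side of (A1.5), with radius $R'$, is below $\delta$. By (A1.2) for the map and its inverse, suitable $R,\epsilon$ make the orbits of $x$ and $y$ stay $\delta_0/3$-close on the space–time ball of radius $R'$ around $(i,0)$. Their continuations are then $\delta_0$-close on that ball. Applying (A1.5), with a common period, proves the claim.

By density, $\Phi$ extends to a conjugacy of $M^\Lambda$. It still satisfies (A4.1), after halving $\epsilon$.

Now let $u$ be a history for $S^{s'}$. The history $\Phi(u_t)$ has $S^s$-defect $|\Phi(u_{t+1})_i-\Phi(S^{s'}u_t)_i|$. By (A4.1), this is small wherever the defect of $u$ is small on a large ball. Repair the new history using (G′) for $S^s$, and map the resulting motion back by $\Phi^{-1}$. A second use of (A4.1) gives (G′) for $S^{s'}$.

A number of such steps independent of $N$ leads from $0$ to $1$. This proves (c).

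*(D) Weak coupling.*

First, if $S$ obeys the bounds in (L) and $\|DS^{-1}\|\le K$, then $S^{-1}$ obeys them too, with other constants. The decay of $(DS^{-1})_{ij}$ follows by conjugating with an exponential weight, as in Lemma 1. The second bound follows by differentiating $DS^{-1}(Sx)DS(x)=1$.

Let $S'_\varepsilon$ be a translation invariant finite range perturbation of an uncoupled mixing Anosov system, smooth in $\varepsilon$. For small $\varepsilon$ it is a local diffeomorphism homotopic to a diffeomorphism, and hence a diffeomorphism. A Neumann series bounds its inverse derivative, so (L) holds.

In an adapted metric and the unperturbed splitting, $DS'_\varepsilon$ has an expanding block, a contracting block, and small off-diagonal blocks. These bounds hold in the maximum norm, uniformly in $N$. The invariant cone criterion involves only these norms, so it gives (H) for small $\varepsilon$ independent of $N$, as in [PS].

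Both (L) and (H) pass to inverses and products. So (c) applies to the path $S'_{s\varepsilon}\times(S'_{s\varepsilon})^{-1}$. Its endpoint is the system of [Ga1], which is homogeneous and is reversed by exchanging the two factors. ∎

## Appendix A5. A lattice with two phases.

*(A) The model.*

We use Toom's stability theorem, [To] (see also [LMS]), in the following form. For each $\delta>0$ there is $\epsilon>0$ with this property. Let a random set of *errors* in $\mathbb Z^2\times\{1,2,\dots\}$ contain each finite set $E$ with probability at most $\epsilon^{|E|}$. Let $\sigma_{i,t}\in\{0,1\}$ vanish at $t=0$ and satisfy

$$\sigma_{i,t+1}\le{\rm majority}\,(\sigma_{i,t},\sigma_{i+(1,0),t},\sigma_{i+(0,1),t}) \tag{A5.1}$$

whenever $(i,t+1)$ is not an error. Then ${\rm Prob}(\sigma_z=1)\le\delta$ for every $z$.

Fix $\delta=1/100$ and a corresponding $\epsilon\le\delta$. Let $\mathcal B\subset\mathbb R/\mathbb Z$ consist of the points within $\epsilon/20$ of $0$ or $\frac12$. Choose a smooth $\chi>0$ with $\chi\ge1$ on $\mathcal B$ and $\int\chi\le\epsilon/2$. Let $D_+$ and $D_-$ be the closed arcs of radius $\frac18$ around $0$ and $\frac12$.

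Let $g_h$ be the time-$h$ map of $\dot\xi=-\sin(2\pi\xi)/2\pi$. Then $\tan\pi g_h(\xi)=e^{-h}\tan\pi\xi$, and

$$-\log g_h'(\xi)=\log(e^h\cos^2\pi\xi+e^{-h}\sin^2\pi\xi). \tag{A5.2}$$

This quantity lies in $[-|h|,|h|]$. Off $\mathcal B$ it is at least $|h|-C_2$, where $C_2=-\log\sin^2(\pi\epsilon/20)$. Choose $b\ge50C_2$ so large that $g_b(\mathcal B^c)\subset D_+$ and $g_{-2b}(\mathcal B^c)\subset D_-$.

Let $\Gamma$ be a high power of the cat map of $\mathbb T^2$, with eigenvalues $\Theta^{\pm1}$. Let $\mathbf e$ be its expanding eigenvector with first component $1$. Write $\xi_i$ and $\hat\xi_i$ for the first coordinates of $x_i$ and $\Gamma x_i$. Define

$$S_i(x)=\Gamma x_i+\big(g_{h_i}(\hat\xi_i)-\hat\xi_i\big)\,\mathbf e . \tag{A5.3}$$

Here $h_i\in[-2b,b]$ is a fixed smooth function of $\xi_i,\xi_{i+(1,0)},\xi_{i+(0,1)}$. It equals $b$ when at least two of them lie in $D_+$, and $-2b$ when at least two lie in $D_-$. The new first coordinate at $i$ is $g_{h_i}(\hat\xi_i)$.

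For $V_0=[0,L)^2$ and $N=L+1$, define $S^+$ and $S^-$ in the same way, except that outside $V_0$ we set $h_i\equiv b$ and $h_i\equiv-2b$ respectively. Both agree with $S$ on $V_0$.

Until the end of (B), $C$ is independent of $\Theta$ and $N$. In the eigenbasis of $\Gamma$, the derivative of each of these maps is
$$\begin{pmatrix}U&Z\\0&\Theta^{-1}\end{pmatrix},\qquad U=\Theta\,{\rm diag}\big(g'_{h_i}(\hat\xi_i)\big)+U',$$
where $U'$ and $Z$ have range one and entries bounded by $C$. For large $\Theta$, the absolute row and column sums of $U^{-1}$ are at most $C/\Theta$.

So each map is a local diffeomorphism homotopic to an automorphism, and hence a diffeomorphism. It satisfies (L) by Appendix A4(D). The unstable space is spanned by the vectors $\mathbf e$. The stable space is the graph of the bounded operator
$$-\sum_{k\ge0}\Theta^{-k}U(x)^{-1}\cdots U(S^kx)^{-1}Z(S^kx).$$
This gives (H).

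All of this remains true when $h_i$ is replaced by $sh_i$, $0\le s\le1$. By Theorem 3, the systems $S$, $S^\pm$, $S^{-1}$ and $S\times S^{-1}$ are admissible uniformly in $N$.

*(B) Errors are rare.*

Call $(i,t+1)$ an error if $\hat\xi_i\in\mathcal B$ at time $t$. Let $\partial_i$ be the derivative along $\mathbf e$ at site $i$. Let $\mathcal C$ be the cone of smooth positive densities with $|\partial_i\log f|\le K_1$ for all $i$. Put $\chi_A=\prod_{i\in A}\chi(\hat\xi_i)$.

For suitable $K_1$ and large $\Theta$, every $f\in\mathcal C$ and $A\subset\Lambda$ satisfy

$$S_*(f\chi_A)\in\mathcal C,\qquad \int f\chi_A\le\epsilon^{|A|}\int f . \tag{A5.4}$$

The same holds for $S^\pm$, and for the uncoupled maps with constant $h$.

To prove the first statement, note that $\partial_kU$ has a bounded number of nonzero entries, each $O(\Theta^2)$. Hence $|\partial_k\log\det U|\le C\Theta$. Also $|\partial_k\log\chi_A|\le C\Theta$. The image density is $(f\chi_A/\det DS)\circ S^{-1}$, so its logarithmic derivatives are at most $(C/\Theta)(K_1+C\Theta)$. This is at most $K_1$ if $K_1=2C^2$ and $\Theta\ge2C$.

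To prove the second, average the integral over the translations $x_i\to x_i+s\mathbf e$, $0\le s\le1/\Theta$. Along this segment $\hat\xi_i$ runs once around the circle, while $f$ changes by a factor at most $e^{K_1/\Theta}\le2$. So the factor $\chi(\hat\xi_i)$ may be replaced by $2\int\chi\le\epsilon$. Repeat for each $i\in A$.

Now start from the volume measure. Make one step with $h_i\equiv b$, and all later steps with $S^+$. Iterating (A5.4) shows that a given finite set $E$ consists of errors with probability at most $\epsilon^{|E|}$.

For $t\ge1$ and $i\in[0,N)^2$, let $\sigma_{i,t}=1$ if $\xi_i\notin D_+$ at time $t$. Put $\sigma=0$ in all other cases. Then (A5.1) holds away from errors. Hence at every site and every time $t\ge1$ we have $\xi_i\in D_+$ with probability at least $1-\delta$. The same argument applies to $S^-$ and $D_-$, with a first step $h_i\equiv-2b$.

*(C) Two values of the entropy production.*

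Take $c$ so small that the cutoff in (2.1) does not act. The triangular form of the derivative gives
$$\frac{\eta_{V_0}}{|V_0|}=-\frac1{|V_0|}\sum_{i\in V_0}\log g'_{h_i}(\hat\xi_i)+O(1/\Theta),$$
with an implied constant independent of $\Theta$ and $N$.

For $S^+$ we have $h_i=b$ with probability at least $1-3\delta$. So the mean of (A5.2) is at most $b+3\delta b$.

For $S^-$ we have $h_i=-2b$ and no error with probability at least $1-4\delta$. So the mean of (A5.2) is at least $2b-C_2-16\delta b$.

The initial laws are absolutely continuous, so time averages of these expectations converge to SRB averages. For large $\Theta$ we obtain
$$\mu^+(\eta_{V_0})\le1.1\,b\,|V_0|,\qquad \mu^-(\eta_{V_0})\ge1.8\,b\,|V_0| .$$

By Theorem 2(a), both $S^+$ and $S^-$ give the generating function $\lambda_S$ of the family (A5.3). Apply Jensen's inequality and let $T=L\to\infty$. We find $\lambda_S(\beta)\ge1.1\,b\beta$ for $\beta<0$, and $\lambda_S(\beta)\ge1.8\,b\beta$ for $\beta>0$. Since $\lambda_S(0)=0$, this function has a corner at $0$.

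For the reversible family $S\times S^{-1}$, the SRB distribution is a product and $W_V$ is a sum. Thus $\lambda=\lambda_S+\lambda_{S^{-1}}$. Both terms are convex, so the corner persists.

Therefore $\zeta=0$ on the nondegenerate interval $[\lambda'(0-),\lambda'(0+)]\subset[-a^*,a^*]$. By (3.4), $\zeta$ is not identically zero on $(-a^*,a^*)$, so it is not analytic there. ∎
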